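\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{expl}[thm]{Example}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ree}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FT}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Minimax estimation of the service time distribution of the $M/G/\infty$ queue for every load and sampling interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The length of a stationary $M/G/\infty$ queue with arrival rate $\lambda$ is recorded at the multiples of $\Delta$ in $[0,T]$, without identifying customers. We estimate the service time distribution by decompounding pairs of increments through the logarithm of their empirical characteristic function. For a $\beta$-H\"older distribution function, the pointwise minimax rate is shown to be $\Delta^\beta+(T\min\{\lambda,1\})^{-1/2}$, uniformly in $\lambda$ and $\Delta$. This settles, in the negative, Goldenshluger's question of whether $T^{-\beta/(2\beta+2)}$ is optimal. We also find the minimax rate for the density and, in heavy traffic, the exact asymptotic minimax risk. The latter is Pinsker's with effective sample size $T\varrho(\lambda\Delta)^2$, where $\varrho$ is explicit and goes from $1$ for continuous observation to $1/2$ for coarse grids. The lower bounds hold for the queue itself and use no Gaussian approximation. They rest on a variational formula for the Fisher information of a compound Poisson vector.
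\end{abstract}

\noindent\textit{Key words: decompounding, Fisher information, heavy traffic, $M/G/\infty$ queue, minimax risk, Pinsker constant, spectral approach}

\noindent\textit{MSC 2020 subject classification}: Primary: 62M09; Secondary: 60K25, 62C20, 62G07.

\section{Introduction}

\subsection{The statistical inverse problem}

Customers arrive according to a Poisson process on $\R$ with known rate $\lambda>0$. They are served at once, and their service times are independent with an unknown law $G$ on $(0,\infty)$ of finite mean. Let $X(t)$ be the number present at time $t$. We observe
\[
X(0),X(\Delta),\dots,X(n\Delta),\qquad T:=n\Delta,
\]
and wish to estimate $G$ or its density $g$. By $\Delta=0$ we mean that the whole path on $[0,T]$ is observed. All arrivals and departures are then seen, but not which departure belongs to which arrival.

About $\lambda T$ customers are served during the observation period. A larger $\lambda$ gives more service times, but it also makes arrivals harder to match with departures. If $\lambda\Delta$ is not small, arrivals and departures moreover cancel between consecutive observations. The likelihood sums over all these possibilities and is intractable.

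The increments $Z_i:=X(i\Delta)-X((i-1)\Delta)$ are dependent, and their marginal law says almost nothing about $G$. Each pair $(Z_i,Z_{i+l})$, however, is a compound Poisson vector. With $b(u):=e^{\imath u}-1$ and $\varphi(u):=\E e^{\imath uZ_1}$, we have
\begin{equation}\label{eq:pair}
\varphi_l(u,v):=\E e^{\imath uZ_1-\imath vZ_{1+l}}=\varphi(u)\varphi(v)\exp\big(\lambda\Delta\,\mu_l\,b(u)b(v)\big),\qquad l\ge1,
\end{equation}
where $\mu_l$ is the probability that a customer leaves $l$ sampling intervals after arriving. Recovering $G$ is therefore a decompounding problem.

\subsection{Our results and related literature}

Earlier work falls into two groups according to the data. The first uses the arrival and departure times. It begins with Brown \cite{Br70} and includes Brillinger \cite{Bri74}, Blanghaps, Nov and Weiss \cite{BNW13} and, in discrete time, Schweer and Wichelhaus \cite{SW15}. Goldenshluger \cite{G18} computes exact mean squared errors for estimators of $G$ that converge at the parametric rate in this scheme.

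The second group uses the queue length, mostly through its covariance function; see Pickands and Stine \cite{PS97} and Bingham and Pitts \cite{BP99}. The closest work to ours is Goldenshluger \cite{G16}. For locally $\beta$-H\"older $G$ with bounded second moment and fine enough grids, he estimates $G(x_0)$ at the rate $T^{-\beta/(2\beta+2)}$. In the extended version of that paper he proves a lower bound for a related problem on stationary Gaussian processes, and takes it as strong evidence that his estimator is rate-optimal for the queue. The process $X$ is also a trawl process. For these, Sauri and Veraart \cite{SV22} prove central limit theorems at the rate $\sqrt T$ for the differenced sample covariance, in a fixed model, under tail and smoothness conditions and with $\Delta\to0$ fast enough. Busy-period data and non-stationary arrivals are treated in \cite{HP04} and \cite{GK19}.

In view of \cite{G18,SV22}, a root-$T$ rate on very fine grids is not new in itself. What has been missing is the minimax risk as a function of $(T,\lambda,\Delta)$. We know of no lower bound for the queue beyond the one obtained by revealing all service times, which is of order $(\lambda T)^{-1/2}$.

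We prove the following, with $T_*:=T\min\{\lambda,1\}$.
\begin{enumerate}
\item The minimax rate for $G(x_0)$ is $\Delta^\beta+T_*^{-1/2}$, with constants free of $\lambda$ and $\Delta$ (Theorem \ref{thm:cdf}). The upper bound needs no bound on any moment. By the lower bound, raising $\lambda$ above $1$ gains at most a constant factor, even under continuous observation.
\item The minimax rate in $L^2$ for a density with $s$ derivatives is $\Delta^s+T_*^{-s/(2s+1)}$ (Theorem \ref{thm:density}(a)).
\item If $\lambda\to\infty$, at any speed, we obtain the exact constant for the density for every limit of $\lambda\Delta$ in $[0,\infty]$ (Theorem \ref{thm:density}(b)).
\end{enumerate}

\subsection{Optimal estimation for every load and sampling interval}

The upper bounds build on Coca's work \cite{C18} on discretely observed compound Poisson processes, which develops the spectral approach of \cite{BR06,vEGS07}. We use two of his observations. The logarithm of the characteristic function sums all small-time corrections at once, so one estimator serves all sampling regimes. And the fluctuations of the empirical characteristic function shrink with $\lambda\Delta$, which keeps the non-linear remainder negligible. We apply both to the dependent pairs in \eqref{eq:pair}. As \eqref{eq:pair} identifies $\mu_l$ at almost every $(u,v)$, we are also free to weight the frequencies, and this yields the exact constant.

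The lower bounds use the same logarithm. It is linear in $G$ and in certain variables $y_{ij}$, one for each type of customer. Two customers may exchange departure times without changing $X$, so the $y_{ij}$ satisfy polynomial relations. We show that the Fisher information is the smallest squared Fock norm of a polynomial that represents the derivative of the logarithm (Theorem \ref{thm:info}). Terms of degree $d$ cost about $\lambda^{2-d}T$, and the relations let us trade all linear terms for quadratic ones.

The ingredients of this argument are classical: the Poisson--Charlier expansion (see \cite{LP11}) and the exchange moves on contingency tables \cite{DS98}. The scarcity of information in unmatched pairs is known from the broken sample problem \cite{DG80,BH05}. The passage from information bounds to Pinsker's constant \cite{P80} follows Belitser and Levit \cite{BL95}.

\subsection{Outline}

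Section \ref{sec:main} gives the setting, the weights, the assumptions and the estimators, followed by the minimax theorems and the information formula. Section \ref{sec:proofs} starts with preparatory results and then proves the three theorems in turn.

\section{Main results}\label{sec:main}

\subsection{Setting and definitions}

Let $\Delta>0$ and put
\[
\kappa:=\lambda\Delta,\qquad \sigma:=\max\{1,\kappa\}^{-1/2},\qquad \tau:=\kappa\sigma^2=\min\{1,\kappa\}.
\]
We call $((i-1)\Delta,i\Delta]$ cell $i$. For $i<j$, let $N_{ij}$ count the customers who arrive in cell $i$ and leave in cell $j$. These variables are independent and Poisson with means $\nu_{j-i}:=\kappa\mu_{j-i}$. With $\Lambda(x):=(1-|x|)_+$,
\begin{equation}\label{eq:mu}
\mu_l=\int\Lambda(x/\Delta-l)\,G(dx),\qquad \mu_0+\dots+\mu_l=\frac1\Delta\int_{l\Delta}^{(l+1)\Delta}G(x)\,dx,\qquad l\ge0.
\end{equation}
We write $\mu_*:=\sup_{l\ge1}\mu_l$. Since $X(m\Delta)=\sum_{i\le m<j}N_{ij}$, the law of the data depends on $G$ only through $(\mu_l)$. The identity $b(u-v)=b(u)+b(-v)+b(u)b(-v)$ gives, for finitely supported real $(u_i)$,
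\begin{equation}\label{eq:joint}
\E e^{\imath\sum_iu_iZ_i}=\prod_i\varphi(u_i)\prod_{i<j}\exp\big(\nu_{j-i}b(u_i)b(-u_j)\big),\qquad \varphi(u)=e^{-\kappa(1-\mu_0)|b(u)|^2}.
\end{equation}
This contains \eqref{eq:pair}.

The Fourier transform is $\FT f(\xi):=\int e^{\imath\xi x}f(x)dx$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $T$, $\lambda$, $\Delta$ or the particular $G$ in the class considered.

\subsection{Spectral weights}

\begin{cond}\label{cond}
The weight $\omega$ is a finitely supported complex measure on $\R$ with $\omega(\{-u\})=\overline{\omega(\{u\})}$ and $\int b\,d\omega=1$. For constants $U,M\ge1$, it is supported in $[-U\sigma,U\sigma]$ and has total variation at most $M/\sigma$.
\end{cond}

To a weight we attach the real function $f(z):=\int(e^{\imath uz}/\varphi(u)-1)\,\omega(du)$ and the number
\begin{equation}\label{eq:V}
V:=\frac{\E f(Z_1)^2}{\kappa}=\frac1\kappa\iint\Big(e^{\kappa(1-\mu_0)(b(u)b(v)+b(-u)b(-v))}-1\Big)\omega(du)\omega(dv).
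\end{equation}
Under Condition \ref{cond}, $V$ is bounded in terms of $U$ and $M$.

\begin{expl}[Sine weights]\label{ex:sine}
For $\eps\in(0,1]$ and $u=\eps\sigma$, let $\omega=(\delta_u-\delta_{-u})/(2\imath\sin u)$. Condition \ref{cond} holds with $U=1$ and $M=2/\eps$. Here $f(z)=\sin(uz)/(\varphi(u)\sin u)$, and $\E Z_1^2\le2\kappa$ gives $V\le2e^{2\eps^2}\eps^2/\sin^2\eps$.
\end{expl}

\begin{expl}[Periodic weights]\label{ex:per}
Fix $\kappa_\infty\in[0,\infty)$ and let $A,D$ be independent Poisson variables with mean $\kappa_\infty$. Let $F$ be a real periodic function on $\Z$ with $\E F(A-D)=0$ and $\E F(A-D+1)=1$. Write it as a finite sum $\sum_{|u|\le\pi}c_ue^{\imath uz}$ with $c_{-u}=\overline{c_u}$, and put $\omega(\{u\})=c_ue^{-\kappa_\infty|b(u)|^2}$. Condition \ref{cond} holds as long as $\kappa$ stays bounded.
\end{expl}

\subsection{Assumptions and the estimators}

\subsubsection{Assumptions}

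For the distribution function, fix $\beta,B>0$, $B'\in(0,\infty]$ and a compact interval $I\subset(0,\infty)$ with interior point $x_0$. Put $r:=\lceil\beta\rceil$. The class $\mathcal G$ consists of the laws $G$ with finite mean and $\int x^2G(dx)\le B'$ for which $G^{(r-1)}$ exists on $I$ and
\[
|G^{(r-1)}(x)-G^{(r-1)}(x')|\le B|x-x'|^{\beta-r+1},\qquad x,x'\in I.
\]
The setting of \cite{G16} corresponds to $B'<\infty$.

For the density, fix an integer $s\ge1$, finite $B,B'>0$ and a compact interval $J\subset(0,\infty)$ of length $|J|>0$. Let $g_0$ be any bounded density with finite mean that is positive and $C^s$ on $(0,\infty)$, for instance an exponential one. The class $\mathcal S$ consists of the densities $g$ on $(0,\infty)$ with finite mean such that, with weak derivatives,
\[
\norm{(g-g_0)^{(s)}}_{L^2(0,\infty)}\le B,\qquad\norm{g-g_0}_\infty\le B'.
\]
Our estimators do not use $g_0$.

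\subsubsection{The estimators}

Let $L\le n/2$ be the largest lag needed, put $n':=n-L$, and define
\[
\widehat\varphi_l(u,v):=\frac1{n'}\sum_{i=1}^{n'}e^{\imath uZ_i-\imath vZ_{i+l}},\qquad1\le l\le L.
\]
Let $\Log z$ be the principal logarithm if $|z|\ge e^{-3U^2}/2$ and zero otherwise. Following \eqref{eq:pair} and \eqref{eq:joint}, we set
\begin{align*}
\widehat\mu_l&:=\frac1\kappa\Ree\iint\big(\Log\widehat\varphi_l(u,v)-\Log\widehat\varphi_l(u,0)-\Log\widehat\varphi_l(0,v)\big)\,\omega(du)\omega(dv),\qquad l\ge1,\\
\widehat\mu_0&:=1+\frac{\Ree\Log\widehat\varphi_1(\sigma,0)}{\kappa|b(\sigma)|^2}.
\end{align*}
Computing them takes finitely many cross-correlations, each obtainable by fast Fourier transforms.

To estimate $G(x_0)$, write $x_0/\Delta=l_0+t_0$ with $l_0\in\Z$ and $t_0\in[0,1)$. A polynomial of degree less than $r$ is determined by its integrals over $r$ consecutive unit intervals. Hence there are $c_0,\dots,c_{r-1}$, bounded in terms of $r$, with $\sum_jc_j\int_j^{j+1}P=P(t_0)$ for all such polynomials $P$. With the sine weight for $\eps=1$, let
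\begin{equation}\label{eq:Ghat}
\widehat G(x_0):=\sum_{j=0}^{r-1}c_j\sum_{l=0}^{l_0+j}\widehat\mu_l .
\end{equation}
No bandwidth has to be chosen.

To estimate $g$, take a smooth $\chi:\R\to[0,1]$ with compact support in $(0,\infty)$ that equals $1$ near $J$. Take a smooth even $H$, supported in $[-2,2]$ and equal to $1$ near $0$, with $(1-|x|^s)_+\le H(x)\le1$. Let $\Theta$ be the Taylor polynomial of degree $s-1$ of $1/\FT\Lambda$ at $0$. For $1\le W\le1/\Delta$, define
\begin{equation}\label{eq:ghat}
\widehat g(x):=\sum_{l\ge1}K(x-l\Delta)\chi(l\Delta)\,\widehat\mu_l,\qquad \FT K(\xi):=H(\xi/W)\,\Theta(\Delta\xi).
\end{equation}
When $\Delta=0$, both estimators are applied on a sufficiently fine grid.

\subsection{Guarantees for the estimators}

\subsubsection{The minimax rate for the distribution function}

Infima below are over all measurable functions of the observations, which may depend on $\lambda$ and on the class.

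\begin{thm}\label{thm:cdf}
There are $\Delta_0,T_0>0$ such that, for all $\lambda>0$, $0\le\Delta\le\Delta_0$ and $T_*\ge T_0$,
\[
\inf_{\widetilde G}\sup_{G\in\mathcal G}\big(\E|\widetilde G-G(x_0)|^2\big)^{1/2}\asymp\Delta^\beta+\frac1{\sqrt{T_*}} .
\]
The estimator \eqref{eq:Ghat} attains the upper bound.
\end{thm}

Thus $T_*^{-\beta/(2\beta+2)}$ is the minimax rate only when $\Delta\asymp T_*^{-1/(2\beta+2)}$, and it can be improved on every grid of smaller order. A bound on the second moment does not affect the rate.

\subsubsection{The rate and the exact constant for the density}

For $\kappa\in(0,\infty)$ and independent Poisson variables $A,D$ with mean $\kappa$, let
\[
\varrho(\kappa):=\frac{\Var(\E[A\mid A-D])}{\kappa},\qquad\text{and put}\quad\varrho(0):=1,\quad\varrho(\infty):=\frac12 .
\]
In terms of modified Bessel functions, $\E[A\mid A-D=z]=\kappa I_{z-1}(2\kappa)/I_z(2\kappa)$.

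\begin{thm}\label{thm:density}
Let $\mathcal R:=\inf_{\widetilde g}\sup_{g\in\mathcal S}\E\norm{\widetilde g-g}^2_{L^2(J)}$.
\begin{enumerate}
\item[(a)] There are $\Delta_0,T_0>0$ such that, for all $\lambda>0$, $0\le\Delta\le\Delta_0$ and $T_*\ge T_0$,
\[
\mathcal R\asymp\Delta^{2s}+T_*^{-2s/(2s+1)} .
\]
\item[(b)] If $T\to\infty$, $\lambda\to\infty$, $\Delta T^{1/(2s+1)}\to0$ and $\lambda\Delta\to\kappa_\infty\in[0,\infty]$, then
\begin{equation}\label{eq:pinsker}
\mathcal R=(1+o(1))\big((2s+1)B^2\big)^{\frac1{2s+1}}\left(\frac{s}{\pi(s+1)}\cdot\frac{|J|}{T\varrho(\kappa_\infty)^2}\right)^{\frac{2s}{2s+1}} .
\end{equation}
\end{enumerate}
Estimators of the form \eqref{eq:ghat} attain the rate in (a), and the risk in (b) up to any prescribed factor larger than $1$.
\end{thm}

Part (b) includes $\Delta=0$. By (a), its condition on $\Delta$ is needed, except possibly when $\Delta\asymp T^{-1/(2s+1)}$. We do not determine the constant for fixed $\lambda$, and our choice of $W$ depends on $s$ and $B$.

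\subsubsection{Unification of the two observation schemes}

To first order, $\kappa\widehat\mu_l$ is the sample covariance of $f(Z_i)$ and $f(-Z_{i+l})$. A sine weight with small $\eps$ has $f(z)\approx z$ and $V\approx2$ when $\mu_0$ is small, which corresponds to the covariance methods for queue-length data. When $\kappa$ is small, one can make $f$ the indicator of an arrival. This counts arrival--departure pairs and gives $V\approx1$. Between these cases, the best $f$ is the centred and rescaled conditional mean of the number of arrivals given $Z_i$, and it gives $V=1/\varrho(\kappa)$.

The logarithm is needed for these non-linear $f$. By \eqref{eq:pair}, the covariance of $f(Z_i)$ and $f(-Z_{i+l})$ is $\sum_{d\ge1}\nu_l^d(\int b^d\,d\omega)^2/d!$. For $\kappa\asymp1$, keeping only the first term leaves a relative bias of order $\Delta$ in general. The logarithm removes it to all orders.

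By symmetry, $\varrho(\kappa)=\frac12+\Var(\E[A+D\mid A-D])/(4\kappa)$, which lies in $(1/2,1)$ for $0<\kappa<\infty$. The second term is proportional to the information about $\kappa$ in $A-D$, which was studied across time scales by Duval and Hoffmann \cite{DH11}. According to \eqref{eq:pinsker}, coarse records of the queue length need a horizon four times as long as arrival and departure data to give the same accuracy.

\subsection{The Fisher information of a compound Poisson vector}

Let $N_1,\dots,N_d$ be independent Poisson variables with positive means $\nu=(\nu_z)$, and let $Y=\sum_zN_zv_z$ for fixed vectors $v_z$. Its characteristic function is $\exp\sum_z\nu_zy_z(u)$, where $y_z(u):=e^{\imath\langle u,v_z\rangle}-1$. For real polynomials in $d$ variables, write $P\equiv P'$ if $P(y(u))=P'(y(u))$ for all $u$. In multi-index notation, the Fock norm is
\begin{equation}\label{eq:fock}
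\Big\|\sum_\gamma c_\gamma y^\gamma\Big\|_\nu^2:=\sum_\gamma c_\gamma^2\,\frac{\gamma!}{\nu^\gamma}.
\end{equation}

\begin{thm}\label{thm:info}
In the model with means $\nu+\theta\dot\nu$, the Fisher information of $Y$ at $\theta=0$ equals
\[
\inf\Big\{\norm P_\nu^2:\ P\equiv\sum_z\dot\nu_zy_z\Big\}.
\]
\end{thm}

The linear polynomial itself gives $\sum_z\dot\nu_z^2/\nu_z$, the information in the unobserved vector $(N_z)$.

\section{Proofs}\label{sec:proofs}

Theorem \ref{thm:info} is proved last, independently of the rest. We use two standard inequalities.

The first is the Poincar\'e inequality \cite{LP11}. If $F$ is a bounded function of countably many independent Poisson variables $N_z$ with means $\nu_z$, then $\Var F\le\sum_z\nu_z\E|D_zF|^2$. Here $D_zF$ is the change in $F$ when $N_z$ is increased by one.

The second is the van Trees inequality \cite{GL95}. Let the coordinates $\theta_t$ of the parameter be independent under a prior, with compactly supported $C^1$ densities of Fisher information $\mathcal I_t'$. If the Fisher information of the data for $\theta_t$ is at most $\mathcal I_t$ on the support of the prior, every estimator of $\theta_t$ has quadratic Bayes risk at least $1/(\mathcal I_t+\mathcal I_t')$. Its regularity conditions hold below, because $\theta$ enters affinely through finitely many positive Poisson means.

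\subsection{Preparatory results}

In the next two results we assume Condition \ref{cond}, $L\le n/2$ and $\lambda T\ge1$. Constants depend only on $U$ and $M$.

\begin{lem}\label{lem:ecf}
For $|u|,|v|\le U\sigma$ and $1\le l\le L$, we have $\E|\widehat\varphi_l(u,v)-\varphi_l(u,v)|^4\lesssim(\tau/n')^2$.
\end{lem}

\begin{proof}
Call the difference $F$. One more customer changes two increments by one each, so it changes $F$ by at most $\delta:=4U\sigma/n'$. Only customers who arrive or leave in one of at most $2n'$ cells have any effect, and their total mean is at most $4n'\kappa$. Hence $\E|F|^2\le4n'\kappa\delta^2\lesssim\tau/n'$. The change in $|F|^2$ is at most $2|F|\delta+\delta^2$, so
\[
\Var|F|^2\lesssim n'\kappa\delta^2(\E|F|^2+\delta^2).
\]
Finally, $\delta^2\lesssim\tau/n'$ because $n'\kappa\ge1/2$.
\end{proof}

\begin{prop}\label{prop:error}
Suppose that $U^2\mu_*\le1$ and let $w\in\R^L$. Then $\sum_{l=1}^Lw_l(\widehat\mu_l-\mu_l)=S+S'$, where $\E S=0$, $(\E S'^2)^{1/2}\lesssim\norm w_1/n'$ and
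\[
(n'\E S^2)^{1/2}\le V\norm w_2+C\Big(\frac1\tau\sum_lw_l^2\mu_l+\min\{\norm w_2^2,\ \mu_*\norm w_1^2\}\Big)^{1/2}.
\]
Moreover, $\E(\widehat\mu_0-\mu_0)^2\lesssim1/(\tau n')$.
\end{prop}

\begin{proof}
\emph{Linearisation.} For $|u|,|v|\le U\sigma$, the exponent of $z_0=\varphi_l(u,v)$ given by \eqref{eq:joint} has real part at least $-3U^2$ and imaginary part in $[-1,1]$. It therefore equals $\Log z_0$. For $|z|\le1$,
\[
|\Log z-\Log z_0-(z-z_0)/z_0|\lesssim|z-z_0|^2 .
\]
This is Taylor's formula if $|z-z_0|\le|z_0|/2$. Otherwise the left side is bounded and the right side is bounded below.

The claim on $\widehat\mu_0$ follows from Lemma \ref{lem:ecf} and $\kappa|b(\sigma)|^2\asymp\tau$. Let $S'$ collect the remainders of the three logarithms in each $\widehat\mu_l$. The measure $\kappa^{-1}\omega\otimes\omega$ has total variation $O(1/\tau)$, so Lemma \ref{lem:ecf} gives the bound on $S'$.

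Put $\zeta_i(u):=e^{\imath uZ_i}/\varphi(u)-1$ and $E_l(u,v):=e^{-\nu_lb(u)b(v)}=1+O(\tau\mu_l)$. The three linear terms add up to the average over $i\le n'$ of
\[
E_l\,\big(\zeta_i(u)\zeta_{i+l}(-v)-\E\zeta_i(u)\zeta_{i+l}(-v)\big)+(E_l-1)\big(\zeta_i(u)+\zeta_{i+l}(-v)\big).
\]
Both summands are centred. By Lemma \ref{lem:ecf}, the second contributes to $S$ a variable with standard deviation $\lesssim(\tau/n')^{1/2}\sum_l|w_l|\mu_l\le(\sum_lw_l^2\mu_l/n')^{1/2}$. It remains to bound the variance of
\[
\sum_{i\le n'}\sum_lw_lY_{i,i+l},\qquad Y_{ij}:=\frac1\kappa\iint E_{j-i}(u,v)\,\zeta_i(u)\zeta_j(-v)\,\omega(du)\omega(dv).
\]
The $Y_{ij}$ are real, by the symmetry of $\omega$.

\emph{Moments.} Write $m_{ij}:=\mu_{|i-j|}$ for $i\ne j$. Take at most four distinct indices, with frequencies in $[-2U\sigma,2U\sigma]$. By \eqref{eq:joint}, for every subset of them,
\[
\E\prod_i(1+\zeta_i(u_i))=\prod_{i<j}(1+\epsilon_{ij}),\qquad|\epsilon_{ij}|\lesssim\tau m_{ij}.
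\]
By inclusion--exclusion, $\E\prod_i\zeta_i(u_i)$ is the sum, over graphs on these indices without isolated vertices, of the product of $\epsilon_{ij}$ over the edges. Repeated indices are reduced to this case by
\[
\zeta_i(u)\zeta_i(u')=c+(1+c)\zeta_i(u+u')-\zeta_i(u)-\zeta_i(u'),\qquad c:=\frac{\varphi(u+u')}{\varphi(u)\varphi(u')}-1=O(\tau).
\]
Let $\mathcal T$ be the sum, over spanning trees on the set $\{i,j,i',j'\}$, of the product of the $m$'s over the edges. Every connected graph contains such a tree. We obtain three bounds.
\begin{itemize}
\item If $(i,j)=(i',j')$, then $\Var Y_{ij}\le\E Y_{ij}^2=V^2+O(m_{ij}/\tau)$.
\item If the pairs share one index and $a,a'$ are the other two, then $|\Cov(Y_{ij},Y_{i'j'})|\lesssim m_{aa'}+\mathcal T$.
\item If all four indices differ, then $|\Cov(Y_{ij},Y_{i'j'})|\lesssim m_{ii'}m_{jj'}+m_{ij'}m_{ji'}+\mathcal T$. Indeed, the graph with edges $ij$ and $i'j'$ cancels with the product of the means.
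\end{itemize}

\emph{Summation.} The first case contributes at most $n'(V^2\norm w_2^2+C\tau^{-1}\sum_lw_l^2\mu_l)$.

For the tree terms use $|w_lw_{l'}|\le(w_l^2+w_{l'}^2)/2$ and symmetry. Fix $i,j$, bound one edge on the path from $i$ to $j$ by $\mu_*$, and sum out the other vertices using $\sum_{a'}m_{aa'}\le2$. The total is $O(n'\mu_*\norm w_2^2)$.

Each remaining term is at most $n'\sum_{l,l'}|w_lw_{l'}|\rho(l\pm l')$, where $\rho$ is the sequence $(\mu_{|l|}1_{l\ne0})$ or its convolution square. Since $\norm\rho_1\le4$ and $\norm\rho_\infty\le2\mu_*$, this is $\lesssim n'\min\{\norm w_2^2,\mu_*\norm w_1^2\}$. The same minimum dominates $\mu_*\norm w_2^2$.
\end{proof}

We turn to the information. Let $h$ be bounded with $\int h=0$ and with compact support in the interior of an interval on which $G(dx)\ge c\,dx$. Write $\mathcal I_G(h)$ for the Fisher information of the data at $\theta=0$ in the model $G(dx)+\theta h(x)dx$.

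The type $(i,j)$ has vector $v_{ij}=(1_{i\le m<j})_{0\le m\le n}$. Thus
\begin{equation}\label{eq:ratio}
1+y_{ij}(u)=\frac{a_i}{a_j},\qquad a_i:=\exp\Big(\imath\sum_{0\le m\le n,\ m\ge i}u_m\Big).
\end{equation}
In particular $y_{ij}\equiv0$ if $j\le0$ or $i>n$. Modulo $\equiv$, all sums below may therefore be restricted to $-C\le i\Delta\le T+C$. The types that are neither perturbed nor used add an independent vector whose law is free of $\theta$, and this cannot increase information. So Theorem \ref{thm:info} gives
\begin{equation}\label{eq:infobound}
\mathcal I_G(h)\le\norm P_\nu^2\quad\text{if}\quad P\equiv\sum_{i<j}\dot\nu_{j-i}y_{ij},\qquad\dot\nu_l:=\kappa\int\Lambda(x/\Delta-l)h(x)\,dx.
\end{equation}

\begin{lem}\label{lem:crude}
Let $k$ be a bounded function supported in $[x_1,x_2]$ and $\alpha$ a bounded probability density supported in $[x_3,x_4]$, where $x_1,x_3>0$. Suppose that $G(dx)\ge c\,dx$ on $[x_1/2,\,x_1+x_2+2x_4]$, that $4\Delta\le\min\{x_1,x_3\}$ and that $T\ge1$. Then
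\[
\mathcal I_G(h)\lesssim T_*\norm k_2^2\qquad\text{for}\quad h:=k-2k*\alpha+k*\alpha*\alpha,
\]
with a constant depending only on $c$, $\alpha$ and the $x_i$.
\end{lem}

\begin{proof}
All types used below have mean at least $c\lambda\Delta^2$. By the Cauchy--Schwarz inequality, $\sum_l\dot\nu_l^2\le\kappa^2\Delta\norm h_2^2$. The linear polynomial in \eqref{eq:infobound} therefore gives $\mathcal I_G(h)\lesssim\lambda T\norm k_2^2$.

For times $t<t'$, let $y(t,t')$ be the variable indexed by their cells. For $t_1<t_2<t_3<t_4$ in distinct cells, \eqref{eq:ratio} gives
\[
y(t_2,t_3)-y(t_1,t_3)-y(t_2,t_4)+y(t_1,t_4)\equiv y(t_1,t_3)y(t_2,t_4)-y(t_2,t_3)y(t_1,t_4).
\]
Integrate this against $\lambda\,\alpha(t_2-t_1)k(t_3-t_2)\alpha(t_4-t_3)$. The left side becomes
\[
\lambda\iint h(t'-t)y(t,t')\,dt\,dt'=\sum_{i<j}\dot\nu_{j-i}y_{ij}.
\]
On the right side, restrict $t_2$ to $[-C,T+C]$. Each quadruple of cells then gives two square-free monomials, and different quadruples give different ones. By the Cauchy--Schwarz inequality on each product of four cells, the squared coefficients sum to $O(\lambda^2\Delta^4T\norm k_2^2)$. Each monomial has squared norm at most $(c\lambda\Delta^2)^{-2}$. Hence also $\mathcal I_G(h)\lesssim T\norm k_2^2$.
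\end{proof}

\begin{lem}\label{lem:cont}
Fix $T$ and $\lambda$. Consider a subclass of $\mathcal G$ or $\mathcal S$ that is totally bounded in total variation and whose members coincide outside a bounded set. Its minimax risk for $\Delta=0$ is the limit of its minimax risks for $\Delta=2^{-j}T$, $j\to\infty$.
\end{lem}

\begin{proof}
Couple the customers present during $[0,T]$. This shows that the path laws under $G$ and $G'$ differ in total variation by at most $\lambda\int(T+x)|G-G'|(dx)$, so the path laws are totally bounded too. We may assume that estimators take values in a fixed ball.

The dyadic grids generate the $\sigma$-field of the right-continuous path. Take a finite net of path laws and apply martingale convergence under their average. Any estimator is then approximated in mean square by estimators based on the grids, under all laws of the net at once. The loss is bounded, so refining the net makes the approximation uniform. The reverse inequality is trivial.
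\end{proof}

\subsection{Proof of Theorem \ref{thm:cdf}}

Let first $\Delta>0$.

\emph{Upper bound.} By \eqref{eq:mu} and Taylor's formula, replacing $\widehat\mu_l$ by $\mu_l$ in \eqref{eq:Ghat} gives $G(x_0)+O(\Delta^\beta)$. The coefficients of the $\widehat\mu_l$ are bounded and there are $O(1/\Delta)$ of them. Proposition \ref{prop:error} applies with $U=1$, and bounds the mean square of the stochastic error by a multiple of
\[
\frac1{n\Delta}+\frac1{n\tau}+\frac1{(n\Delta)^2}.
\]
This is $O(1/T_*)$, since $\Delta/\tau=\max\{1/\lambda,\Delta\}$.

\emph{The lower bound $T_*^{-1/2}$.} Let $k$ and $\alpha$ be bounded probability densities with compact supports in $(0,\min I)$ and $(\max I,\infty)$, respectively. Let $G_0$ be a mixture of a point mass close to $0$ and, with small weight, the uniform law on a long interval starting at $0$. We can arrange that $G_0$ satisfies the hypothesis of Lemma \ref{lem:crude} and the conditions of $\mathcal G$ with $B/2$ and $B'/2$.

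With $h$ as in that lemma, $G_\theta(dx):=G_0(dx)+\theta h(x)dx$ satisfies $G_\theta(x)=G_0(x)+\theta$ on $I$. It lies in $\mathcal G$ for $|\theta|\le\theta_0$, where $\theta_0>0$ is fixed, and the information is $O(T_*)$ throughout this range. The van Trees inequality with a fixed prior gives a squared risk $\gtrsim1/T_*$.

\emph{The lower bound $\Delta^\beta$.} Take a smooth $\chi_0$, supported in $[-1,2]$ and equal to $1$ near $[0,1]$, and put
\[
\Phi(t):=\chi_0(t)\big(\sin2\pi(t-t_0)+\sin2\pi t_0\big).
\]
Then $\Phi$ vanishes on $\Z$ and $\Phi'(t_0)=2\pi$. Let $H_0$ be a smooth distribution function whose density has compact support and is positive on $[-1,2]$. For a small fixed $c>0$,
\[
G_\pm(x):=(1-c\Delta^\beta)G_0(x)+c\Delta^\beta(H_0\pm c\Phi')(x/\Delta-l_0)
\]
are distribution functions in $\mathcal G$. They have the same average over every cell, so by \eqref{eq:mu} the data have the same law under both. As $G_+(x_0)-G_-(x_0)=4\pi c^2\Delta^\beta$, the claim follows.

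For $\Delta=0$, the upper bound follows by subsampling. The lower bound follows from Lemma \ref{lem:cont} applied to $\{G_\theta\}$, which does not depend on $\Delta$. \qed

\subsection{Proof of Theorem \ref{thm:density}}

We take $\Delta>0$ until the end of this subsection. For part (b), put $\varrho:=\varrho(\kappa_\infty)$ and define $W$ by
\begin{equation}\label{eq:W}
W^{2s+1}=\frac{\pi(s+1)(2s+1)B^2T\varrho^2}{s|J|}.
\end{equation}
Then $W\to\infty$ and $W\Delta\to0$. The leading term on the right side of \eqref{eq:pinsker} equals
\begin{equation}\label{eq:Rstar}
\mathcal R_*:=\frac{|J|W}{\pi T\varrho^2}\,\frac s{s+1}=\frac{B^2}{W^{2s}}+\frac{|J|W}{2\pi T\varrho^2}\int(1-|x|^s)_+^2\,dx .
\end{equation}
We first construct nearly optimal weights and then prove a matching bound on the information.

\begin{lem}\label{lem:weights}
Let $\Delta\to0$, $\kappa\to\kappa_\infty$ and $\eps>0$. There are weights satisfying Condition \ref{cond} with fixed $U,M$ for which $\limsup\,\sup_{\mathcal S}V\le1/\varrho+\eps$.
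\end{lem}

\begin{proof}
On $\mathcal S$ we have $\mu_0\lesssim\Delta$. If $\kappa_\infty=\infty$, use Example \ref{ex:sine}. If $\kappa_\infty=0$, take $\omega=\frac13\sum_{u=\pm2\pi/3}e^{-\imath u}\delta_u$. Then $\int b(u)\omega(du)=1$ and $\int b(-u)\omega(du)=0$, so $V\to1$ by \eqref{eq:V}.

Otherwise let $A,D$ be as in Example \ref{ex:per}, and define $F_*$ by $F_*(A-D):=(\E[A\mid A-D]-\kappa_\infty)/\varrho$. This variable is centred, has second moment $\kappa_\infty/\varrho$, and satisfies $\E[AF_*(A-D)]=\kappa_\infty$. Periodic functions are dense in $L^2$ of the law of $A-D$. After centring and rescaling, we thus find a periodic $F$ arbitrarily close to $F_*$ with $\E F(A-D)=0$ and
\[
\E F(A-D+1)=\E[AF(A-D)]/\kappa_\infty=1.
\]
For the corresponding weight, \eqref{eq:V} gives $V\to\E F(A-D)^2/\kappa_\infty$.
\end{proof}

Say that a finite family $(E_a)$ of polynomials has \emph{Bessel bound} $\mathsf b$ if $\norm{\sum c_aE_a}_\nu^2\le\mathsf b\sum c_a^2$ for all real $c_a$.

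\begin{lem}\label{lem:bessel}
If $(E_a)$ has Bessel bound $\mathsf b$ and all $E_a,F_a$ have degree at most $d$, then
\[
\Big\|\sum_aE_aF_a\Big\|_\nu^2\le4^d\,\mathsf b\sum_a\norm{F_a}_\nu^2 .
\]
In particular, $\norm{EF}_\nu\le2^d\norm E_\nu\norm F_\nu$ for polynomials of degree at most $d$.
\end{lem}

\begin{proof}
Expanding the $F_a$ in an orthonormal basis shows that $\sum_aE_a\otimes F_a$ has squared norm at most $\mathsf b\sum_a\norm{F_a}_\nu^2$. Let $c_{\gamma',\gamma''}$ be the coefficients of this tensor in the normalised monomials. The coefficient of the normalised monomial $\gamma$ in $\sum_aE_aF_a$ is $\sum_{\gamma'\le\gamma}\binom\gamma{\gamma'}^{1/2}c_{\gamma',\gamma-\gamma'}$. Now use the Cauchy--Schwarz inequality and $\sum_{\gamma'}\binom\gamma{\gamma'}=2^{|\gamma|}\le4^d$.
\end{proof}

\begin{prop}\label{prop:sharp}
Let $T,\lambda\to\infty$, $\Delta\to0$, $\kappa\to\kappa_\infty$ and $\eps>0$. Let $x_1>0$ be small enough and $x_2$ large enough, and let $\alpha$ be the probability vector with $\alpha_l\propto g_0(l\Delta)1_{[x_1,x_2]}(l\Delta)$. For bounded $k$ supported in $[x_1,x_2]$ with $\int k=0$, put
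\[
h:=k-\sum_{l,l'}\alpha_l\alpha_{l'}k(\cdot-(l+l')\Delta),\qquad\eta:=\sup_x\Big|\int_0^xk\Big| .
\]
Then, uniformly in $k$ and in densities $g$ within any given distance $o(1)$ of $g_0$ in the supremum norm,
\[
\big(\mathcal I_g(h)/T\big)^{1/2}\le(\varrho+\eps+o(1))\norm k_2+C\eta .
\]
\end{prop}

\begin{proof}
\emph{Step 1: one cell.} For a polynomial $R$ in two variables, let
\[
\Psi(p,q):=p+(p+q+pq)R(p,q),
\]
and write $\norm\Psi_\kappa$ for the norm \eqref{eq:fock} with both means equal to $\kappa$. We can choose $R$ so that $\lim\kappa\norm\Psi_\kappa^2\le\varrho+\eps/2$. If $\kappa_\infty=0$, take $R=0$. If $\kappa_\infty=\infty$, take $R=-1/2$, which gives $\kappa\norm\Psi_\kappa^2=1/2+1/(4\kappa)$.

Otherwise apply Theorem \ref{thm:info} to $Y=A-D$ with $\dot\nu=(1,0)$, where the information is $\varrho/\kappa_\infty$. Every polynomial equivalent to $p$ has the form $\Psi$. Indeed, modulo $(1+p)(1+q)-1$ a polynomial reduces to a Laurent polynomial in $1+p$, and this vanishes on the unit circle only if it is zero.

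Let $\varsigma:=\int_{x_1}^{x_2}g_0<1$ and $\kappa':=\varsigma^2\kappa$. We require $\varsigma$ to be so close to $1$ that
\begin{equation}\label{eq:Psi}
\limsup\kappa\norm\Psi_{\kappa'}^2\le\varrho+\eps .
\end{equation}
On the support of $\alpha$ we have $\nu_l=(1+o(1))\varsigma\kappa\alpha_l\ge\kappa'\alpha_l$ eventually. Lowering the means increases the norm \eqref{eq:fock}, so we replace $\nu_l$ by $\kappa'\alpha_l$ there and write $\norm\cdot$ for the resulting norm. All variables used below have $(j-i)\Delta\in[x_1/2,4x_2]$, and hence $\norm{y_{ij}}^2\lesssim1/(\lambda\Delta^2)$.

Since $g_0$ is $C^1$, the sequence $\alpha$ has supremum and total variation $O(\Delta)$. The numbers $k_l:=\int\Lambda(x/\Delta-l)k(x)dx$ vanish for $l\le0$ and satisfy
\begin{equation}\label{eq:kl}
\sum_lk_l=0,\qquad\sum_lk_l^2\le\Delta\norm k_2^2,\qquad\sup_m\Big|\sum_{l\le m}k_l\Big|\le\eta .
\end{equation}

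\emph{Step 2: a representation without linear terms.} Define the linear forms
\[
p_i:=\sum_l\alpha_ly_{i,i+l},\qquad q_i:=\sum_l\alpha_ly_{i-l,i},\qquad r_{ij}:=\sum_{l,l'}\alpha_l\alpha_{l'}y_{i-l,j+l'},\qquad r_i:=r_{ii}.
\]
With $a_i^-:=\sum_l\alpha_la_{i-l}$ and $a_i^+:=\sum_l\alpha_l/a_{i+l}$, \eqref{eq:ratio} shows that $1+p_i$, $1+q_i$ and $1+r_{ij}$ take the values $a_ia_i^+$, $a_i^-/a_i$ and $a_i^-a_j^+$. Consequently,
\[
(1+p_i)(1+q_i)\equiv1+r_i,\qquad(1+y_{ij})(1+r_i)(1+r_j)\equiv(1+p_i)(1+q_j)(1+r_{ij}).
\]
Put
\[
P_i:=\big(1+\Psi(p_i,q_i)-r_iR(p_i,q_i)\big)(1-r_i)-1,
\]
and define $Q_i$ in the same way with $p_i$ and $q_i$ exchanged. The first relation gives $1+P_i\equiv(1+p_i)(1-r_i)$ and $1+Q_j\equiv(1+q_j)(1-r_j)$. The second then gives
\[
(1+y_{ij})(1-r_i^2)(1-r_j^2)\equiv(1+P_i)(1+Q_j)(1+r_{ij}).
\]
Solve this for $y_{ij}-r_{ij}$, multiply by $\kappa k_{j-i}$ and sum over $i,j$. The terms $P_i+r_i^2$ and $Q_j+r_j^2$ depend on a single index, so they drop out by \eqref{eq:kl}. Also $\kappa\sum k_{j-i}(y_{ij}-r_{ij})\equiv\sum\dot\nu_{j-i}y_{ij}$, by the definition of $h$. Thus \eqref{eq:infobound} applies with
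\begin{equation}\label{eq:P}
P:=\kappa\sum_{i,j}k_{j-i}\Big\{P_iQ_j+r_{ij}(P_i+Q_j+P_iQ_j)-r_i^2r_j^2+y_{ij}(r_i^2+r_j^2-r_i^2r_j^2)\Big\}.
\end{equation}
Here $i$ runs over an interval of $(T+O(1))/\Delta$ integers, so $\sum_{i,j}k_{j-i}^2\le(T+O(1))\norm k_2^2$.

\emph{Step 3: orthogonalisation.} The finitely many forms $p_i,q_j$ in use have Gram matrix $(\mathrm{Id}+\Gamma)/\kappa'$. The symmetric matrix $\Gamma$ has entry $\alpha_{j-i}$ between $p_i$ and $q_j$ and zeros elsewhere, so its operator norm is at most $1$. By polar decomposition, after adjoining dummy variables if necessary,
\[
(p,q)=(\mathrm{Id}+\Gamma)^{1/2}(p^\circ,q^\circ),
\]
where the forms $p_i^\circ,q_j^\circ$ are mutually orthogonal with squared norm $1/\kappa'$.

Call $(p_i-p_i^\circ)$, $(q_i-q_i^\circ)$ and $(r_i)$ the \emph{smooth} families. We claim that each smooth family $(e_i)$ has Bessel bound $O(1/\kappa)$ and satisfies
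\begin{equation}\label{eq:smooth}
\norm{e_i}^2\lesssim\frac1\lambda,\qquad\Big\|\sum_ik_{\pm(j-i)}e_i\Big\|^2\lesssim\frac{\eta^2}\lambda,
\end{equation}
for every $j$ and every interval of summation.

For the first two families, $|\sqrt{1+x}-1|\le|x|$ gives $\norm{\sum c_ie_i}^2\le\norm{\Gamma c}_2^2/\kappa'$, with $c$ placed in the corresponding block. This yields the Bessel bound, and also the first inequality because $\sum\alpha_l^2\lesssim\Delta$. For the coefficients in the second inequality, $\Gamma c$ has $O(1/\Delta)$ non-zero entries. Each is $O(\eta\Delta)$, by \eqref{eq:kl} and summation by parts.

The form $r_i$ has $O(\Delta^{-2})$ coefficients of size $O(\Delta^2)$, and it is orthogonal to $r_{i'}$ when $|i-i'|>C/\Delta$. This gives the first inequality and the Bessel bound. The sequence $i\mapsto\alpha_{i-i'}\alpha_{j'-i}$ has total variation $O(\Delta^2)$. So the sum in \eqref{eq:smooth} has $O(\Delta^{-2})$ coefficients of size $O(\eta\Delta^2)$, which proves the claim. The same count gives
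\begin{equation}\label{eq:rij}
\norm{r_{ij}}^2\lesssim\frac1\lambda,\qquad\Big\|\sum_ik_{j-i}r_{ij}\Big\|^2+\Big\|\sum_jk_{j-i}r_{ij}\Big\|^2\lesssim\frac{\eta^2}\lambda .
\end{equation}

The norm \eqref{eq:fock} is the $L^2$ norm obtained by substituting independent circular complex normal variables of variances $1/\nu_z$ for the $y_z$. Hence \eqref{eq:fock} remains valid with any mutually orthogonal linear forms as variables.

Expand $P_i=P_i^\circ+P_i'+P_i''$ in $p_i^\circ$, $q_i^\circ$ and the three smooth forms with index $i$. Here $P_i^\circ:=\Psi(p_i^\circ,q_i^\circ)$, $P_i'$ is linear in the smooth forms, and $P_i''$ collects the monomials of degree at least two that have a smooth factor. The $P_i^\circ$ are mutually orthogonal. So $(P_i^\circ)$ and $(P_i')$ have Bessel bound $O(1/\kappa)$.

The family $(P_i'')$ has Bessel bound $O(1/(\kappa\lambda))$, by Lemma \ref{lem:bessel}. Indeed, if $\kappa_\infty=0$ then $P_i''=-p_ir_i$. If $\kappa_\infty>0$, all five forms have norm $O(1)$. Each monomial is then one of the five forms times a monomial that still has a smooth factor, and the latter has squared norm $O(1/\lambda)$. In particular, $(P_i)$ has Bessel bound $O(1/\kappa)$. Decompose $Q_j$ in the same way.

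\emph{Step 4: the norm of \eqref{eq:P}.} Write
\[
P_iQ_j=P_i^\circ Q_j^\circ+(P_i'+P_i'')Q_j+P_i^\circ(Q_j'+Q_j'').
\]
We bound the squared norm of the contribution of each kind of term to $P$.
\begin{itemize}
\item The products $P_i^\circ Q_j^\circ$, $i<j$, are mutually orthogonal with norm $\norm\Psi_{\kappa'}^2$. They contribute at most $(\kappa\norm\Psi_{\kappa'}^2)^2(T+O(1))\norm k_2^2$.
\item For $P_i'Q_j$, $P_i^\circ Q_j'$, $r_{ij}P_i$ and $r_{ij}Q_j$, sum the linear factor first, using \eqref{eq:smooth} or \eqref{eq:rij}. Then apply Lemma \ref{lem:bessel} in the other index. The result is $\lesssim\kappa^2\kappa^{-1}(T/\Delta)\eta^2/\lambda=T\eta^2$.
\item For $P_i''Q_j$, $P_i^\circ Q_j''$, $r_{ij}P_iQ_j$ and $r_i^2r_j^2$, apply Lemma \ref{lem:bessel} once in each index. The result is $\lesssim\kappa^2\kappa^{-2}\lambda^{-1}T\norm k_2^2$.
\item The $y_{ij}$ have Bessel bound $O(1/(\lambda\Delta^2))$. So the last term of \eqref{eq:P} gives $\lesssim\kappa^2(\lambda\Delta^2)^{-1}\lambda^{-2}T\norm k_2^2=T\norm k_2^2/\lambda$.
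\end{itemize}
The triangle inequality, \eqref{eq:Psi} and $\lambda\to\infty$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
\emph{Upper bounds.} In (a), take the sine weight with $\eps=1$ and $W=\min\{T_*^{1/(2s+1)},1/\Delta\}$. In (b), take the weight of Lemma \ref{lem:weights} and $W$ from \eqref{eq:W}.

Put $\Lambda_\Delta:=\Lambda(\cdot/\Delta)/\Delta$ and $F:=\chi\cdot(g*\Lambda_\Delta)$. By interpolation between the two constraints of $\mathcal S$, both $F$ and $\chi g$ are bounded in the Sobolev space $H^s(\R)$. Replacing $\widehat\mu_l$ by $\mu_l$ in \eqref{eq:ghat} gives $\bar g:=\Delta\sum_lF(l\Delta)K(\cdot-l\Delta)$. By Poisson summation,
\[
\FT\bar g(\xi)=\FT K(\xi)\sum_{m\in\Z}\FT F(\xi+2\pi m/\Delta).
\]
As $2W<\pi/\Delta$, the Cauchy--Schwarz inequality in $m\neq0$ yields $\norm{\bar g-K*F}_2\lesssim\Delta^s$.

Let $\mathcal D$ be the differential operator with symbol $\Theta(\Delta\xi)$. On $J$ we have $\mathcal DF=\mathcal D((\chi g)*\Lambda_\Delta)$. Since $|\Theta(x)\FT\Lambda(x)-1|\lesssim|x|^s$ on $\R$, it follows that $\norm{\mathcal DF-g}_{L^2(J)}\lesssim\Delta^s$. Moreover, for some $c>0$,
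\[
|(H(\xi/W)-1)\Theta(\Delta\xi)|\le(1+CW\Delta)\,|\xi/W|^s\,1_{|\xi|\ge cW}.
\]
This bounds $K*F-\mathcal DF$, and shows that $\norm{\bar g-g}_{L^2(J)}\lesssim W^{-s}$.

In (b), split $F^{(s)}$ by Leibniz's rule into three parts. The part $\chi\cdot((g-g_0)^{(s)}*\Lambda_\Delta)$ has norm at most $B$. The part $\chi\cdot(g_0^{(s)}*\Lambda_\Delta)$ converges in $L^2$, and the rest is bounded in $H^1$. The Fourier transforms of the last two parts have norm $o(1)$ on $\{|\xi|\ge cW\}$. Hence $\norm{\bar g-g}_{L^2(J)}\le(B+o(1))W^{-s}$, uniformly over $\mathcal S$.

For the stochastic error at $x\in J$, use Proposition \ref{prop:error} with $w_l=K(x-l\Delta)\chi(l\Delta)$. We have $\mu_*\lesssim\Delta$, and $\norm w_2^2\le\norm K_2^2/\Delta$ because $K$ is band-limited. Also $\norm w_1\lesssim1/\Delta$, because $|K(x)|\lesssim W(1+W|x|)^{-2}$. Therefore $\E S'^2\lesssim T^{-2}$ and
\[
(n'\Delta\,\E S^2)^{1/2}\le\big(V+C\max\{1/\lambda,\Delta\}^{1/2}\big)\norm K_2+C .
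\]
In (a) the risk is thus $O(W^{-2s}+W/T_*)$, as required. In (b), since $S$ is centred and $n'\Delta=T-O(1)$, the risk is at most
\[
(1+o(1))\Big(\frac{B^2}{W^{2s}}+\frac{|J|V^2W\norm H_2^2}{2\pi T}\Big).
\]
We can take $V$ arbitrarily close to $1/\varrho$, and $H$ arbitrarily close to $(1-|x|^s)_+$ in $L^2$. By \eqref{eq:Rstar}, this proves the upper bound.

\emph{Lower bound in (a).} The densities $g_0\pm c\Delta^{s+2}(\chi\sin(2\pi\cdot/\Delta))''$ lie in $\mathcal S$ for small $c$. They have the same $(\mu_l)$, because the function being differentiated vanishes on $\Delta\Z$. Their distance in $L^2(J)$ is of order $\Delta^s$, so $\mathcal R\gtrsim\Delta^{2s}$.

For integers $t\ge1$, put $\xi_t:=\pi t/|J|$ and
\[
\phi_t(x):=\sqrt{2/|J|}\cos(\xi_t(x-\min J)),\qquad k_t:=\Big(\chi\int_{\min J}^{\,\cdot}\phi_t\Big)' .
\]
Then $\int k_t=0$ and $k_t=\phi_t$ on $J$. The $\phi_t$ are orthonormal in $L^2(J)$. By periodicity, they and the corresponding sines satisfy Bessel's inequality, up to a constant, on the support of $\chi$.

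Now take $W=T_*^{1/(2s+1)}$ and the indices $t$ with $W/2\le\xi_t\le W$. Form $h_t$ from $k_t$ as in Lemma \ref{lem:crude}, with $\alpha$ supported to the right of $J$, so that $h_t=\phi_t$ on $J$. If $|\theta_t|\le cT_*^{-1/2}$, then $\sum\theta_th_t$ has supremum norm $O(c)$, and its $s$-th derivative has $L^2$ norm $O(c)$. For small $c$, therefore, $g_0+\sum\theta_th_t\in\mathcal S$ and the information for each $\theta_t$ is $O(T_*)$. The van Trees inequality and Bessel's inequality on $J$ give $\mathcal R\gtrsim W/T_*$.

\emph{Lower bound in (b).} Fix a small $\eps>0$ and let $W$ be as in \eqref{eq:W}. Choose $\chi$ with $\int\chi^2\le(1+\eps)|J|$, and then $[x_1,x_2]$ as in Proposition \ref{prop:sharp} and containing the support of $\chi$. For $\eps W\le\xi_t<W$, form $h_t=k_t-\tilde k_t$ from $k_t$ as in that proposition. Uniformly in these $t$, we have $\norm{k_t}_2^2\le1+\eps+o(1)$ and $\eta\lesssim1/W$.

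The partial sums of $l\mapsto e^{\pm\imath\xi_tl\Delta}$ are $O(1/(W\Delta))$, and each sequence $l\mapsto\alpha_l\chi^{(j)}(x-l\Delta)$ has total variation $O(\Delta)$. Summation by parts in one of the two sums defining $\tilde k_t$ gives
\begin{equation}\label{eq:ktilde}
\norm{\tilde k_t}_2\lesssim W^{-1},\qquad\norm{\tilde k_t^{(s)}}_2\lesssim W^{s-1}.
\end{equation}

Let $\vartheta_t$ be independent, with a common smooth, symmetric, compactly supported density of variance $1$ and Fisher information at most $1+\eps$. A smoothly truncated and rescaled normal density will do. Put
\[
g_\theta:=g_0+\sum_t\theta_th_t,\qquad\theta_t:=\sqrt{v_t}\,\vartheta_t,\qquad v_t:=\frac{1-\eps}{T\varrho^2}\big((W/\xi_t)^s-1\big).
\]
On the support of the prior, $\sum\theta_t^2\lesssim W/T$ and $\norm{g_\theta-g_0}_\infty\lesssim W/\sqrt T\to0$. Since $g_0$ is bounded below on $[x_1,3x_2]$, every $g_\theta$ is eventually a density and Proposition \ref{prop:sharp} applies to it.

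We check that $g_\theta\in\mathcal S$ with prior probability tending to one. By Leibniz's rule and \eqref{eq:ktilde}, $(g_\theta-g_0)^{(s)}$ differs from $\chi\sum\theta_t\phi_t^{(s)}$ by a function with expected squared norm $O(W^{2s-1}/T)=o(1)$. The squared norm of $\chi\sum\theta_t\phi_t^{(s)}$ is a non-negative quadratic form in $(\vartheta_t)$. Its operator norm is $O(W^{2s}/T)=o(1)$. By a Riemann sum and \eqref{eq:W}, its trace is at most
\[
(1+\eps+o(1))\sum_tv_t\xi_t^{2s}\le(1-\eps^2+o(1))B^2 .
\]
Its variance is at most a constant times the product of the operator norm and the trace, so it tends to zero. This proves the claim.

Given an estimator $\widetilde g$, let $\widetilde\theta_t$ be the point nearest to $\int_J(\widetilde g-g_0)\phi_t$ in the convex hull of the range of $\theta_t$. By Bessel's inequality,
\[
\norm{\widetilde\theta-\theta}_2\le\norm{\widetilde g-g_\theta}_{L^2(J)}+\Big\|\sum_t\theta_t\tilde k_t\Big\|_2 .
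\]
The last term has mean square $o(W/T)$, by \eqref{eq:ktilde}. The square of the left side is always $O(W/T)$, so the event $g_\theta\notin\mathcal S$ contributes $o(W/T)$ to its mean. Thus $\mathcal R$ is at least the Bayes risk for $\theta$ minus $o(W/T)$.

By Proposition \ref{prop:sharp} and $\varrho\ge1/2$, the information for $\theta_t$ is eventually at most $(1+C_0\eps)T\varrho^2$. Here and in the next display, $C_0,C_1,C_2$ are absolute constants. By the van Trees inequality, the Bayes risk is at least
\[
\sum_t\frac1{(1+C_0\eps)T\varrho^2+(1+\eps)/v_t}\ge\frac{1-C_1\eps}{T\varrho^2}\sum_t\big(1-(\xi_t/W)^s\big)\ge(1-C_2\eps-o(1))\,\mathcal R_* .
\]
Letting $\eps\to0$ proves (b).

\emph{Continuous observation.} The upper bounds follow by subsampling. Our lower bounds hold over the densities in $\mathcal S$ that equal $g_0$ outside a fixed compact subset of $(0,\infty)$, which in (b) depends on $\eps$. This subclass is totally bounded in $L^1$ by the Arzel\`a--Ascoli theorem, so Lemma \ref{lem:cont} applies. In (b), choose for each $(T,\lambda)$ a dyadic grid so fine that $\lambda\Delta\to0$, $W\Delta\to0$ and the two minimax risks differ by $o(\mathcal R_*)$.
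\end{proof}

\subsection{Proof of Theorem \ref{thm:info}}

Let $\mathsf p_\nu$ be the probability mass function of $N=(N_z)$. For a polynomial $P$, define the Charlier polynomial
\[
\mathcal CP:=\frac{P(\partial_\nu)\mathsf p_\nu(N)}{\mathsf p_\nu(N)} .
\]
We have the identities
\[
\sum_\gamma\frac{\mathsf p_{\nu+x}(\gamma)\mathsf p_{\nu+x'}(\gamma)}{\mathsf p_\nu(\gamma)}=\exp\sum_z\frac{x_zx_z'}{\nu_z},\qquad\E e^{\imath\langle u,Y\rangle}=\exp\sum_z\nu_zy_z(u).
\]
Differentiating the first in $x$ and $x'$ at $0$, and the second in $\nu$, gives
\begin{equation}\label{eq:charlier}
\E(\mathcal CP)^2=\norm P_\nu^2,\qquad\E\big[\mathcal CP\,e^{\imath\langle u,Y\rangle}\big]=P(y(u))\,\E e^{\imath\langle u,Y\rangle}.
\end{equation}

Let $P_0:=\sum_z\dot\nu_zy_z$. The score of $N$ is $\mathcal CP_0$, so the score of $Y$ is $\E[\mathcal CP_0\mid Y]$. Let $\mathcal N$ be the closure of $\{\mathcal CP:P\equiv0\}$ among the square-integrable functions of $N$. By \eqref{eq:charlier}, the infimum in the theorem is the squared norm of the projection of $\mathcal CP_0$ onto $\mathcal N^\perp$. It therefore suffices to show that $\mathcal N^\perp$ consists exactly of the functions of $Y$.

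If $P\equiv0$, then \eqref{eq:charlier} and the uniqueness of Fourier transforms give $\E[\mathcal CP\mid Y]=0$. So every square-integrable function of $Y$ lies in $\mathcal N^\perp$.

Conversely, let $F\in\mathcal N^\perp$ and put $\widetilde F(x):=\sum_\gamma F(\gamma)\mathsf p_x(\gamma)$. By the Cauchy--Schwarz inequality this series converges locally uniformly on $\mathbb C^d$. Hence $\widetilde F$ is entire, and
\[
\E[F(N)\,\mathcal CP]=P(\partial)\widetilde F(\nu),\qquad(1+\partial)^\gamma\widetilde F(0)=F(\gamma).
\]
Suppose that $\sum_z\gamma_zv_z=\sum_z\gamma_z'v_z$. Then $((1+y)^\gamma-(1+y)^{\gamma'})y^{\gamma''}\equiv0$ for every multi-index $\gamma''$. So all derivatives of the entire function $((1+\partial)^\gamma-(1+\partial)^{\gamma'})\widetilde F$ vanish at $\nu$, and this function is zero. Evaluating it at $0$ gives $F(\gamma)=F(\gamma')$. Thus $F(N)$ is a function of $Y$. \qed

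\end{document}
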